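# Hard-edge counting statistics without rotational symmetry: complete expansions on smooth Jordan domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameur, Charlier and Moreillon proved that the moment generating function of the disk counting statistics of truncated unitary matrices is $\exp(C_1n+C_2+o(1))$. We remove rotational symmetry from the domain, the weight and the counting regions, and we prove an asymptotic expansion to all orders. The constants $C_1$ and $C_2$ remain explicit, and $C_2$ acquires a non-local term of strong Szegő type. For the original ensemble we determine the leading term of the remainder for every $\alpha>0$. Its order changes at $\alpha=1/2$.

## 1. Introduction

### 1.1 Known results

Let $z_1,\dots,z_n$ have joint law proportional to
$$\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^n d\mu(z_j).$$
Suppose first that $d\mu=(1-|z|^2)^{\alpha-1}dA$ on the unit disk, with $\alpha>0$. For integer $\alpha$, the $z_j$ are the eigenvalues of an $n\times n$ truncation of a Haar unitary matrix of size $n+\alpha$ [ZS]. Let $\mathrm N(r)=\#\{j:|z_j|<r\}$ and $r_\ell=(1-t_\ell/n)^{1/2}$, where $t_1>\dots>t_m\ge0$.

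Akemann, Byun and Ebke [ABE] found the leading term of the variance of $\mathrm N(r_\ell)$. Ameur, Charlier and Moreillon [ACM] proved that, for $u_\ell$ near the real axis,
$$\log\mathbb E\prod_{\ell=1}^m e^{u_\ell\mathrm N(r_\ell)}=C_1^{\rm ACM}n+C_2^{\rm ACM}+R_n,\qquad R_n=O\big(n^{-\min(1,\,3\alpha/(2+\alpha))}\big),\tag{1.1}$$
with explicit constants. To my knowledge this is the best previous result for this ensemble.

For gases with an external field $e^{-nQ}$ and a hard wall, precise counting asymptotics are known for Mittag-Leffler potentials [ACCL] and, by recent work of Noda [N], for general radial potentials. Like (1.1), these results rest on a factorization into one-dimensional integrals, which requires rotational symmetry.

Without symmetry, the known results are of a different kind:

- the leading term of the number variance, in models without a hard wall [MMO];
- local scaling limits at a hard wall [CW];
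- partition function asymptotics for area measure on a Jordan domain [JV];
- expansions of orthogonal polynomials for a fixed weight that is positive and regular at the boundary [HW], [FR].

The last results do not apply to counting statistics, which produce weights that depend on $n$ and jump at distance $O(1/n)$ from the wall.

### 1.2 Setting

"Smooth" means $C^\infty$. For $\phi$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$, write
$$\langle\phi\rangle=\int_{\mathbb T}\phi\,\frac{d\theta}{2\pi},\qquad \mathcal N\phi=\sum_k|k|\hat\phi_ke^{ik\theta}.$$
Let $\mathrm P(\alpha,y)=\Gamma(\alpha)^{-1}\int_0^ys^{\alpha-1}e^{-s}ds$.

**The domain.** Let $D$ be a bounded Jordan domain with smooth boundary. Let $\Phi$ map its exterior conformally onto $\{|w|>1\}$, with $\Phi(\infty)=\infty$. By the Kellogg–Warschawski theorem [P, §3.3], $\Phi$ is smooth up to $\partial D$ and $\Phi'\neq0$ there. Fix any smooth extension of $\Phi$ to $\mathbb C$. Then
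$$\Phi(z)=e^{i\theta-\tau/2}$$
defines coordinates $(\theta,\tau)\in\mathbb T\times[0,\tau_0]$ on a collar $U\subset\overline D$ of the boundary.

**The weight.** Let $\alpha>0$. Let $\mu$ be a finite positive measure on $D$ which in $U$ has the form
$$d\mu=\frac{\tau^{\alpha-1}}{\Gamma(\alpha)}e^{h(\theta,\tau)}\,d\tau\frac{d\theta}{2\pi},\qquad h=h_0(\theta)+h_1(\theta)\tau+O(\tau^2),$$
with $h$ real and smooth. Thus, near the wall, the density is $\operatorname{dist}(z,\partial D)^{\alpha-1}$ times a smooth positive function. Elsewhere $\mu$ is arbitrary.

**The statistic.** A *profile* is a bounded measurable function $g(\theta,s,\epsilon)$ on $\mathbb T\times(0,\infty)\times[0,\epsilon_0]$ with the following properties.

- **(G1)** For some $s_0>0$, we have $g=1$ when $s>s_0$.
- **(G2)** For some $\varphi\in(-\pi/2,\pi/2)$, we have $\operatorname{Re}(e^{i\varphi}g)\ge0$ everywhere.
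- **(G3)** For every smooth $\phi$ on $\mathbb T\times[0,s_0]$, the function
$$\mathcal M[\phi](\theta,\epsilon)=\int_0^{s_0}\phi(\theta,s)\,\big(g(\theta,s,\epsilon)-1\big)\frac{s^{\alpha-1}}{\Gamma(\alpha)}ds$$
is smooth, and $\|\mathcal M[\phi]\|_{C^p}\le K_p\|\phi\|_{C^p}$ for all $p$.

Condition (G3) holds if $g$ is smooth on $\mathbb T\times[0,s_0]\times[0,\epsilon_0]$, or if $g$ depends only on $s$. It also holds for the step functions that arise in counting statistics,
$$g=1+\sum_{\ell=1}^m c_\ell\,\mathbf 1\{s\le s_\ell(\theta,\epsilon)\},\qquad s_\ell\text{ smooth and positive}.\tag{1.2}$$

We decrease $\epsilon_0$ so that $s_0\epsilon_0\le\tau_0/2$. Put $g^\epsilon(z)=g(\theta,\tau/\epsilon,\epsilon)$ in $U$ and $g^\epsilon=1$ elsewhere, and put $g^0=1$. We study
$$\mathcal E_n=\mathbb E\prod_{j=1}^ng^{1/n}(z_j),\qquad n\ge1/\epsilon_0 .$$

For $0<x\le1$ define
$$H(\theta,x,\epsilon)=\int_0^\infty g(\theta,s/x,\epsilon)\frac{s^{\alpha-1}e^{-s}}{\Gamma(\alpha)}ds=1+x^\alpha\mathcal M[e^{-xs}](\theta,\epsilon).\tag{1.3}$$
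By (G1) and (G2), $\operatorname{Re}(e^{i\varphi}H)\ge(1-\mathrm P(\alpha,s_0))\cos\varphi>0$. So the principal logarithm $L=\log H$ is defined.

Subscripts $x$ and $\epsilon$ on $H$ and $L$ denote partial derivatives. These functions are evaluated at $\epsilon=0$ unless $\epsilon$ is displayed. Put $L_*(\theta)=L(\theta,1,0)$, and let
$$\Lambda=\{a\alpha+b:\ a,b\in\mathbb Z,\ a\ge1,\ b\ge0\}.$$

### 1.3 Results

**Theorem 1.** *For every profile, $\mathcal E_n\ne0$. As $n\to\infty$ there is a complete asymptotic expansion*
$$\log\mathcal E_n\sim C_1n+C_2+\sum_{\lambda\in\Lambda\cup\mathbb Z_{>0}}c_\lambda n^{-\lambda}+\sum_{\lambda\in\Lambda\cap\mathbb Z}d_\lambda n^{-\lambda}\log n,\tag{1.4}$$
*where*
$$C_1=\int_0^1\langle L\rangle\,dx,$$
$$C_2=\int_0^1\langle L_\epsilon\rangle\,dx+\Big\langle L_*\big(\tfrac12\mathcal Nh_0-h_1-\tfrac12\big)\Big\rangle+\frac14\langle L_*\,\mathcal NL_*\rangle .\tag{1.5}$$
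*The logarithm is the one obtained by continuity along the profiles $1+t(g-1)$, $0\le t\le1$. The expansion is uniform over profiles with common $s_0,\epsilon_0,K_p$, a common bound on $|g|$, and a common positive lower bound on $\cos\varphi$.*

All coefficients are given by (5.4)–(5.6). If $g$ depends holomorphically on parameters, uniformity and Cauchy's formula allow us to differentiate (1.4) in those parameters.

The last term of (1.5) vanishes under rotational symmetry. It is analogous to the endpoint terms in the second-order Szegő theorem for variable-coefficient Toeplitz matrices [ES].

We now return to (1.1). A radius with $t_m=0$ only contributes the factor $e^{nu_m}$, so assume $t_m>0$. Put $v_0=1$, $v_\ell=e^{-(u_1+\dots+u_\ell)}$, and
$$\sigma=\sum_{\ell=1}^m(v_\ell-v_{\ell-1})t_\ell^\alpha,\qquad H(x,\epsilon)=1+\sum_{\ell=1}^m(v_\ell-v_{\ell-1})\,\mathrm P\Big(\alpha,-\frac x\epsilon\log(1-t_\ell\epsilon)\Big).\tag{1.6}$$

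**Theorem 2.** *The left side of (1.1) has a complete expansion of the form (1.4). It contains no logarithms if $\alpha$ is irrational or an integer. Moreover,*
$$R_n=\begin{cases}-\dfrac{\Gamma(-1-2\alpha)}{2\,\Gamma(-\alpha)^2}\,\sigma^2n^{-2\alpha}+O(n^{-3\alpha}+n^{-1}\log n),&0<\alpha<\frac12,\\[3mm]-\dfrac{\sigma^2}{16\pi}\,\dfrac{\log n}n+O(n^{-1}),&\alpha=\frac12,\\[3mm]C_3\,n^{-1}+O(n^{-\min(2\alpha,2)}),&\alpha>\frac12,\end{cases}$$
*where, with $L=\log H$,*
$$\begin{aligned}C_3={}&\frac12\int_0^1L_{\epsilon\epsilon}\,dx+\frac\alpha2L_\epsilon(1)+\frac{3\alpha^2-1}{24}L_x(1)-\frac{(\alpha+1)\sigma}{24\,\Gamma(\alpha)}\\&+\frac{\alpha-1}{24}\int_0^1\Big(\frac{xH_{xx}-2\alpha H_x}{xH}+\frac{(\alpha+1)\sigma}{\Gamma(\alpha)}x^{\alpha-2}\Big)dx.\end{aligned}$$
*These statements are uniform when every partial sum $u_1+\dots+u_\ell$ has real part bounded below and imaginary part in $[-\pi/2,\pi/2]$.*

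So the error exponent in (1.1) improves for every $\alpha<1$, and the new orders are optimal (see the end of §6).

For a general domain, the analogue of disk counting is
$$X_n(t)=\#\{j:\operatorname{dist}(z_j,\partial D)\le t/(2n)\},\qquad t>0.$$
Let $\omega(\theta)$ be the boundary value of $|\Phi'|$. Let $\kappa(\theta)$ be the curvature of $\partial D$, positive for a disk.

**Corollary 3.** *Let $D$ and $\mu$ be as in Theorem 1.*

*(a) For $t_1>\dots>t_m>0$, the function $\log\mathbb E\exp\sum_\ell u_\ell X_n(t_\ell)$ has the expansion (1.4), locally uniformly near real $u$. Its constants are computed from*
$$H=1+\sum_\ell(e^{u_\ell}-1)e^{u_1+\dots+u_{\ell-1}}\mathrm P(\alpha,xs_\ell),\qquad s_\ell=t_\ell\omega\big(1+\tfrac14\kappa t_\ell\epsilon+O(\epsilon^2)\big).$$
*The variables $n^{-1/2}(X_n(t_\ell)-\mathbb EX_n(t_\ell))$ converge jointly to a centred Gaussian vector with covariances*
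$$\int_0^1\big\langle\mathrm P(\alpha,xt_\ell\omega)\,(1-\mathrm P(\alpha,xt_k\omega))\big\rangle\,dx,\qquad k\le\ell.$$

*(b) Let $m=1$. If $u$ stays in a compact subset of $\mathbb R$ and $k=nC_1'(u)$ is an integer, then*
$$\mathbb P(X_n(t)=k)=\frac{\exp\big(nC_1(u)-uk+C_2(u)\big)}{\sqrt{2\pi nC_1''(u)}}\,(1+o(1)).$$

*(c) If $\mu$ is area measure on $D$, then*
$$\log\mathbb P(X_n(t)=0)=-\frac{(n+1)t}2\langle\omega\rangle-\frac{t^2}8\langle\kappa\omega\rangle+\frac{t^2}4\langle\omega\,\mathcal N\omega\rangle+O\Big(\frac{\log n}n\Big).$$

We do not treat external fields $e^{-nQ}$, corners, or counting regions whose boundary crosses the wall.

**Method.** We write $\log\mathcal E_n$ as a sum over the degrees $j<n$ of orthogonal polynomials. For large $j$ we solve a hierarchy of Wiener–Hopf equations, uniformly in $j/n$. For fixed analytic weights, the idea of such a hierarchy is due to Hedenmalm and Wennman [HW]. For small $j$ we expand in $1/n$. An interpolation argument matches the two expansions to all orders.

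All constants below are uniform over the families of profiles in Theorem 1. Since $\mathcal M$ is linear and bounded on every $C^p$, it preserves smooth dependence of $\phi$ on extra parameters, and it commutes with differentiation in them.

## 2. Faber polynomials and a product formula

The Faber polynomial $F_k$ is the polynomial part of $\Phi^k$ at infinity. It has degree $k$. Choose a smooth cutoff $\chi:\mathbb C\to[0,1]$ that equals $1$ outside $D$ and for $\tau\le\tau_0/2$, depends only on $\tau$ in $U$, and vanishes near $\overline{D\setminus U}$. Put
$$\rho_k=\chi\Phi^k-F_k.$$
The next lemma is a standard use of pseudoanalytic extension, an idea of Dyn'kin.

**Lemma 4.** *For all $p$ and $N$, $\|\rho_k\|_{C^p(\overline D)}=O((k+1)^{-N})$. Consequently $\|F_k\|_{C^p(\overline D)}=O((k+1)^p)$.*

*Proof.* The function $\rho_k$ is smooth on $\mathbb C$ and vanishes at infinity. The function
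$$\bar\partial\rho_k=\Phi^k\bar\partial\chi+k\chi\Phi^{k-1}\bar\partial\Phi$$
is supported in $U$. Both $\bar\partial\chi$ and $\bar\partial\Phi$ vanish to infinite order on $\partial D$. So for $k\ge1$ and any $N$, the derivatives of $\bar\partial\rho_k$ of order at most $p$ are
$$O(k^{p+1}\tau^Ne^{-k\tau/2})=O(k^{p+1-N}).$$
By Liouville's theorem $\rho_k=\frac1{\pi z}*\bar\partial\rho_k$, and the claim follows. ∎

Write $(p,q)_\epsilon=\int p\,\bar q\,g^\epsilon d\mu$. By (G1) and (G2), every nonzero polynomial $q$ satisfies
$$\operatorname{Re}\big(e^{i\varphi}(q,q)_\epsilon\big)\ge\cos\varphi\int_{U\cap\{\tau>s_0\epsilon\}}|q|^2d\mu>0.\tag{2.1}$$

**Lemma 5.** *If $q=\sum_{k\le j}\xi_kF_k$ and $j\epsilon\le1$, then $\sum_k|\xi_k|^2\le C(j+1)^\alpha|(q,q)_\epsilon|$.*

*Proof.* For bounded $j$, use (2.1), the bound $s_0\epsilon\le\tau_0/2$, and equivalence of norms in finite dimension.

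For large $j$ and $s_0/j<\tau<2s_0/j$, Lemma 4 gives
$$q(\theta,\tau)=\sum_k\xi_ke^{-k\tau/2}e^{ik\theta}-\sum_k\xi_k\rho_k(\theta,0)+O\big(\tau\max_k|\xi_k|\big).$$
Each $\rho_k(\cdot,0)$ has only negative frequencies, because $\rho_k\circ\Phi^{-1}$ is holomorphic in $|w|>1$ and vanishes at infinity. Projecting onto the nonnegative frequencies gives
$$\langle|q(\cdot,\tau)|^2\rangle^{1/2}\ge\big(e^{-s_0}-O(1/j)\big)\Big(\sum_k|\xi_k|^2\Big)^{1/2}.$$
Square, integrate against $\tau^{\alpha-1}d\tau$ over this range of $\tau$, and apply (2.1). ∎

By (2.1), the form is nondegenerate on the polynomials of degree less than $j$. So there is a unique $\pi_j=F_j+\sum_{k<j}\xi_kF_k$ with $(q,\pi_j)_\epsilon=0$ whenever $\deg q<j$. Put
$$G_j(\epsilon)=(F_j,\pi_j)_\epsilon=(\pi_j,\pi_j)_\epsilon,\qquad f_j(\epsilon)=\log\frac{G_j(\epsilon)}{G_j(0)}.$$
By (2.1), $G_j\neq0$ and $|\arg G_j|\le\pi/2+|\varphi|<\pi$. We use the principal logarithm.

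By Andréief's identity, $\mathcal E_n$ is the ratio of the determinants $\det[(F_i,F_k)_\epsilon]_{i,k<n}$ at $\epsilon=1/n$ and at $\epsilon=0$. Replacing $F_k$ by $\pi_k$ makes these matrices triangular. Hence $\mathcal E_n\ne0$ and
$$\log\mathcal E_n=\sum_{j=0}^{n-1}f_j(1/n).\tag{2.2}$$
This is the branch specified in Theorem 1, since (G2) holds along the whole path $1+t(g-1)$.

We also need a bound on the coefficients of $\pi_j$, where $\xi_j=1$. If $j\epsilon\le1$, Lemmas 4 and 5 give
$$\sum_k|\xi_k|^2\le C(j+1)^\alpha|(F_j,\pi_j)_\epsilon|\le C(j+1)^\alpha\sum_k|\xi_k|.$$
By Cauchy–Schwarz,
$$\sum_{k\le j}|\xi_k|\le C(j+1)^{1+\alpha}.\tag{2.3}$$

## 3. Large degree

**Proposition 6.** *There are functions $A_r\in C^\infty(0,1]$ such that, for every $K$,*
$$f_j(\epsilon)=\sum_{r=0}^{K-1}j^{-r}A_r(j\epsilon)+O(j^{-K})\qquad(j\to\infty),\tag{3.1}$$
*uniformly for $0<\epsilon\le1/j$. As $x\to0$, each $A_r$ has a termwise differentiable expansion*
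$$A_r(x)\sim\sum_{\lambda\in\Lambda}a_{r,\lambda}x^\lambda.\tag{3.2}$$
*The first two functions are*
$$A_0=\langle L\rangle,\qquad A_1=x\Big\langle L_\epsilon+L_x\big(\tfrac12\mathcal N(h_0+L)-h_1\big)\Big\rangle.\tag{3.3}$$

*Proof.* Put $x=j\epsilon\in[0,1]$. We allow $x=\epsilon=0$.

**Step 1: the Gram matrix.** Let $0\le k\le j/2$, $0\le l\le j$ and $\nu=k+l$. By Lemma 4, replacing $F_{j-k}$ by $\chi\Phi^{j-k}$ changes $(F_{j-k},F_{j-l})_\epsilon$ by $O(j^{-N})$ for every $N$.

The remainder $\rho_{j-l}$ need not be small, so for it we use oscillation. With $\phi=e^{-(j-k)\tau/2}\chi\,\overline{\rho_{j-l}}\,e^h$, we have $(\chi\Phi^{j-k},\rho_{j-l})_\epsilon=\langle e^{i(j-k)\theta}\Psi\rangle$, where
$$\Psi(\theta)=\int_0^{\tau_0}\phi\,\frac{\tau^{\alpha-1}}{\Gamma(\alpha)}d\tau+\epsilon^\alpha\mathcal M[\phi(\theta,\epsilon s)](\theta,\epsilon).$$
By Lemma 4, (G3) and $j\epsilon\le1$, the function $\Psi$ is uniformly bounded in every $C^p(\mathbb T)$. Since $j-k\ge j/2$, this term is also $O(j^{-N})$. Therefore
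$$j^\alpha(F_{j-k},F_{j-l})_\epsilon=\langle e^{i(l-k)\theta}W\rangle+O(j^{-N}),$$
where
$$W=j^\alpha\int_0^\infty e^{-j\tau}\big[e^{\nu\tau/2}\chi^2e^h\big]\frac{\tau^{\alpha-1}}{\Gamma(\alpha)}d\tau+x^\alpha\mathcal M\big[e^{-xs}e^{\nu\epsilon s/2+h(\theta,\epsilon s)}\big](\theta,\epsilon).$$
Here $\chi^2e^h$ is extended by zero to $\tau>\tau_0$.

In the first term, apply Taylor's formula to the bracket at $\tau=0$. The remainder and its $\theta$-derivatives are $O((1+\nu)^K\tau^Ke^{\nu\tau/2})$, and $j-\nu/2\ge j/4$.

In the second term, apply Taylor's formula in $\epsilon$ with $x$ and $\nu$ held fixed, and then substitute $\epsilon=x/j$. Since $\nu\epsilon\le3/2$, (G3) bounds the $K$th derivative on $[0,\epsilon]$ by $O((1+\nu)^K)$ in every $C^p(\mathbb T)$.

Together these give, in every $C^p(\mathbb T)$,
$$W=\sum_{r<K}j^{-r}w_r+O\big((1+\nu)^Kj^{-K}\big),\qquad w_r=w_r^0(\theta,\nu)+x^\alpha w_r^1(\theta,x,\nu).\tag{3.4}$$
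The functions $w_r^0$ and $w_r^1$ are polynomials in $\nu$ of degree at most $r$. Their coefficients are smooth in $\theta\in\mathbb T$ and $x\in\mathbb R$.

By (1.3), $\alpha+x^{\alpha+1}\mathcal M[se^{-xs}]=\alpha H-xH_x$. With $V=h_0+L$, the first two coefficients are therefore
$$w_0=e^V,\qquad w_1=e^V\big[(\tfrac\nu2+h_1)(\alpha-xL_x)+xL_\epsilon\big].\tag{3.5}$$

Put $T_r(l,k)=\langle e^{i(l-k)\theta}w_r|_{\nu=k+l}\rangle$. We have $1+\nu\le(1+2k)(1+|l-k|)$. So the decay of Fourier coefficients gives $|T_r(l,k)|\le C(1+k)^r$ and
$$j^\alpha(F_{j-k},F_{j-l})_\epsilon=\sum_{r<K}j^{-r}T_r(l,k)+O\big((1+k)^Kj^{-K}\big).\tag{3.6}$$

**Step 2: the hierarchy.** Let $\mathcal S$ be the space of smooth functions $S=\sum_{k\ge0}S_ke^{-ik\theta}$. Let $\Pi$ be the projection onto nonpositive frequencies. Define
$$(T_rS)_l=\sum_{k\ge0}T_r(l,k)S_k,\qquad l\ge0.$$
Each $T_r$ is a finite sum of operators $S\mapsto\mathcal N^a\Pi(w\,\mathcal N^bS)$ with $w$ smooth, so it maps $\mathcal S$ to $\mathcal S$. In particular $T_0S=\Pi(e^VS)$.

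Split $V=V_-+\langle V\rangle+V_+$ according to the sign of the frequency. Then $T_0$ has the Wiener–Hopf right inverse
$$T_0^{-1}R=e^{-\langle V\rangle-V_-}\,\Pi(e^{-V_+}R).$$
Define
$$S^{(0)}=T_0^{-1}1=e^{-\langle V\rangle-V_-},\qquad S^{(r)}=-T_0^{-1}\sum_{a=1}^rT_aS^{(r-a)}.\tag{3.7}$$
These functions are bounded in every $C^p(\mathbb T)$, uniformly for $x\in[0,1]$.

**Step 3: the norms.** Let $S=\sum_{r<K}j^{-r}S^{(r)}$, and consider the polynomial $Q=\sum_{k\le j/2}S_kF_{j-k}$. By (3.6), (3.7) and the rapid decay of $S_k$,
$$j^\alpha(Q,F_{j-l})_\epsilon=\delta_{l,0}+O(j^{-K}),\qquad0\le l\le j.$$
Orthogonality gives $(Q,\pi_j)_\epsilon=S_0G_j(\epsilon)$. Expanding $\pi_j$ in Faber polynomials and using (2.3), we obtain
$$j^\alpha S_0G_j(\epsilon)=1+O(j^{1+\alpha-K}).$$
Since $K$ is arbitrary,
$$(j^\alpha G_j(\epsilon))^{-1}\sim\sum_{r\ge0}j^{-r}\langle S^{(r)}\rangle.$$
The leading coefficient $e^{-\langle V\rangle}$ is bounded away from zero. Taking logarithms,
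$$\log(j^\alpha G_j(\epsilon))\sim\sum_{r\ge0}j^{-r}\tilde A_r(x),\qquad\tilde A_0=\langle V\rangle,\qquad\tilde A_1=-e^{\langle V\rangle}\langle S^{(1)}\rangle.$$
No multiple of $2\pi i$ appears, because both $|\arg G_j|$ and $|\operatorname{Im}\langle V\rangle|$ are at most $\pi/2+|\varphi|<\pi$. This proves (3.1) with $A_r(x)=\tilde A_r(x)-\tilde A_r(0)$.

**Step 4: the coefficients.** In (3.4), replace $x^\alpha$ by an independent variable $y$. Near the arc $\{(x,x^\alpha):0\le x\le1\}$ we still have $\operatorname{Re}(e^{i\varphi}w_0)>0$. There, all operations in (3.7) preserve smoothness in $(\theta,x,y)$. At $y=0$ the data do not depend on $x$.

Hence $A_r(x)=\mathcal A_r(x,x^\alpha)$, where $\mathcal A_r$ is smooth near the arc and $\mathcal A_r(x,0)=0$ for small $x$. Taylor's formula at $(0,0)$ gives (3.2). The expansion is termwise differentiable because $x\frac d{dx}$ acts on $\mathcal A_r$ as $x\partial_x+\alpha y\partial_y$.

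Finally, we have $\langle T_0^{-1}R\rangle=e^{-\langle V\rangle}\langle e^{-V_+}R\rangle$ and $\mathcal Ne^{-V_\pm}=-e^{-V_\pm}\mathcal NV_\pm$. Using (3.5),
$$\tilde A_1=e^{-\langle V\rangle}\langle e^{-V_+}T_1e^{-V_-}\rangle=\big\langle(h_1-\tfrac12\mathcal NV)(\alpha-xL_x)+xL_\epsilon\big\rangle.$$
Since $\langle\mathcal NV\rangle=0$ and $\tilde A_1(0)=\alpha\langle h_1\rangle$, this gives (3.3). ∎

## 4. Small degree

Put $\gamma=1+2/\alpha$.

**Proposition 7.** *There are $\eta_0>0$ and numbers $b_\lambda(j)$, for $\lambda\in\Lambda$ and $j\ge0$, with the following property. For every $K$, uniformly for $\eta:=(j+1)^\gamma\epsilon\le\eta_0$,*
$$f_j(\epsilon)=\sum_{\lambda\in\Lambda,\ \lambda<K}b_\lambda(j)\epsilon^\lambda+O(\eta^K).\tag{4.1}$$

*Proof.* Let $J=j+1$, and let $p_0,p_1,\dots$ be the orthonormal polynomials of $\mu$. Lemma 5 with $\epsilon=0$ and Lemma 4 give
$$\|p_i\|_{C^r(\overline D)}=O(J^{r+(1+\alpha)/2}),\qquad i\le j.$$
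A change of basis in the Gram determinant gives $\exp\sum_{i\le j}f_i(\epsilon)=\det(I+Y)$, where
$$Y_{ik}=\epsilon^\alpha\big\langle\mathcal M[(p_i\bar p_ke^h)(\theta,\epsilon s)](\theta,\epsilon)\big\rangle,\qquad0\le i,k\le j.$$
By (G3), the $r$th $\epsilon$-derivative of $\epsilon^{-\alpha}Y_{ik}$ is $O(J^{1+\alpha+r})$.

Use the norm $\|Y\|=J\max_{i,k}|Y_{ik}|$, which is submultiplicative and dominates the trace. Since $2+\alpha+b\le\gamma(\alpha+b)$, Taylor's formula gives
$$Y=\sum_{b=0}^{K-1}Y_b\,\epsilon^{\alpha+b}+O(\eta^{\alpha+K}),\qquad\|Y_b\|\,\epsilon^{\alpha+b}=O(\eta^{\alpha+b}).$$
In particular $\|Y\|\le1/4$ if $\eta_0$ is small. Substituting into
$$\log\det(I+Y)=\sum_{a\ge1}\frac{(-1)^{a-1}}a\operatorname{tr}Y^a$$
gives an expansion of the form (4.1) for this series.

Now subtract the same series for $j-1$, taken to be $0$ if $j=0$. The difference has modulus less than $1$, so it equals the principal logarithm $f_j(\epsilon)$. ∎

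## 5. Proof of Theorem 1

In this section $\lambda$ ranges over $\Lambda$.

**Step 1: matching.** For $j\ge1$ put
$$\Delta_j^K(\epsilon)=f_j(\epsilon)-\sum_{r<K}j^{-r}A_r(j\epsilon),\qquad e_\lambda^K(j)=b_\lambda(j)-\sum_{r<K}a_{r,\lambda}j^{\lambda-r}.$$
By (3.2) and (4.1),
$$\Delta_j^K(\epsilon)=\sum_{\lambda<K}e^K_\lambda(j)\epsilon^\lambda+O(\eta^K)\qquad(\eta\le\eta_0).\tag{5.1}$$

Let $j$ be large. Substitute $\epsilon=2^{-i}j^{-\gamma-1}$ for each integer $i$ with $0\le i<\#\{\lambda<K\}$. The error term in (5.1) is then $O(j^{-K})$, and so is the left side, by (3.1). The Vandermonde matrix $(2^{-i\lambda})_{i,\lambda}$ is invertible and independent of $j$. Hence
$$e^K_\lambda(j)=O(j^{(\gamma+1)\lambda-K}),\qquad\lambda<K.$$

Apply this bound with an integer $K'\ge K+\gamma\lambda$ in place of $K$. By definition $e_\lambda^K-e_\lambda^{K'}=O(j^{\lambda-K})$. So for all $K$ and $\lambda$,
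$$e_\lambda^K(j)=O(j^{\lambda-K}).\tag{5.2}$$
Equivalently, $b_\lambda(j)\sim\sum_ra_{r,\lambda}j^{\lambda-r}$ as $j\to\infty$.

**Step 2: summing the remainders.** Let $K\ge4$ and $\delta=1/(2\gamma)$. We claim that
$$\Delta_j^K(1/n)=\sum_{\lambda<K/2}e^K_\lambda(j)n^{-\lambda}+O(n^{-\delta K}),\qquad1\le j<n.$$
For $j\le n^\delta$ we have $\eta=O(n^{-1/2})$, and the claim follows from (5.1) and (5.2). For $n^\delta<j<n$, the left side and each term of the sum are $O(j^{-K})$, by (3.1) and (5.2).

Sum over $j$. By (5.2), extending the sums on the right to infinity costs $O(n^{1-K})$. Thus
$$\sum_{j=1}^{n-1}\Delta_j^K(1/n)=\sum_{\lambda<K/2}n^{-\lambda}\sum_{j=1}^\infty e_\lambda^K(j)+O(n^{1-\delta K}).\tag{5.3}$$

**Step 3: summing the main terms.** We use Navot's extension [Na] of the Euler–Maclaurin formula, and recall its derivation. Let $B_i$ be the Bernoulli numbers, with $B_1=-1/2$. For real $\beta\neq-1$, the classical expansion of power sums is
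$$\sum_{j=1}^{n-1}j^\beta\sim\zeta(-\beta)+\frac{n^{\beta+1}}{\beta+1}+\sum_{i\ge1}\frac{B_i}{i!}\Big(\frac d{dn}\Big)^{i-1}n^\beta.$$
For $\beta=-1$, the first two terms are replaced by $\gamma_E+\log n$, where $\gamma_E$ is Euler's constant.

Put $\mathcal U_r(x)=x^{-r}A_r(x)$. Subtract from $\mathcal U_r$ finitely many terms of its expansion at $0$, and apply the power-sum formula to those terms. What remains can be made to vanish at $0$ together with any prescribed number of derivatives. The ordinary Euler–Maclaurin formula applies to it. We obtain
$$\sum_{j=1}^{n-1}j^{-r}A_r(j/n)\sim n^{1-r}\,\mathrm{fp}\!\int_0^1\mathcal U_r\,dx+\sum_{i\ge1}\frac{B_i}{i!}\,\mathcal U_r^{(i-1)}(1)\,n^{1-r-i}+\sum_\lambda a_{r,\lambda}\zeta(r-\lambda)n^{-\lambda}.$$
In this formula $\zeta(1)$ stands for $\gamma_E+\log n$. The finite part $\mathrm{fp}\!\int_0^1$ is the linear extension of the integral that assigns $1/(\beta+1)$ to $x^\beta$ for $\beta\ne-1$, and $0$ to $x^{-1}$.

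**Step 4: conclusion.** Add these expansions for $r<K$, the estimate (5.3), and (4.1) for $j=0$. Since $K$ is arbitrary, (2.2) gives
$$\log\mathcal E_n\sim\sum_{p\ge0}E_pn^{1-p}+\sum_{\lambda\in\Lambda}(Z_\lambda+d_\lambda\log n)n^{-\lambda}.\tag{5.4}$$
Here
$$E_p=\mathrm{fp}\!\int_0^1\mathcal U_p\,dx+\sum_{i=1}^p\frac{B_i}{i!}\,\mathcal U_{p-i}^{(i-1)}(1),\tag{5.5}$$
$$Z_\lambda=b_\lambda(0)+\sum_{j\ge1}e_\lambda^K(j)+\sum_{r<K}a_{r,\lambda}\zeta(r-\lambda),\qquad d_\lambda=\begin{cases}a_{\lambda+1,\lambda},&\lambda\in\mathbb Z,\\0,&\lambda\notin\mathbb Z.\end{cases}\tag{5.6}$$
In (5.6), $\zeta(1)$ stands for $\gamma_E$. The expression for $Z_\lambda$ does not depend on $K>\lambda+1$.

This proves (1.4), with $C_1=E_0=\int_0^1\langle L\rangle dx$. By (3.3),
$$C_2=E_1=\int_0^1\Big\langle L_\epsilon+L_x\big(\tfrac12\mathcal N(h_0+L)-h_1\big)\Big\rangle dx-\tfrac12\langle L_*\rangle.$$
Since $L=0$ at $x=0$ and $\langle L_x\mathcal NL\rangle=\frac12\partial_x\langle L\mathcal NL\rangle$, this equals (1.5). ∎

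The following two facts follow from (5.2), (5.6) and the power-sum formula. We use them in the next section.

- **(F1)** $d_\lambda$ is the coefficient of $1/j$ in the large-$j$ expansion of $b_\lambda(j)$.
- **(F2)** If $\lambda\notin\mathbb Z$, then $Z_\lambda$ is the constant term in the large-$J$ expansion of $\sum_{j=0}^{J-1}b_\lambda(j)$.

## 6. Proof of Theorem 2

Take $\Phi(z)=z$. Then $d\mu$ is proportional to
$$\tau^{\alpha-1}e^{-c\tau}\Big(\frac{\sinh(\tau/2)}{\tau/2}\Big)^{\alpha-1}d\tau\,d\theta,\qquad c=\frac{\alpha+1}2.\tag{6.1}$$
So $h_0$ is constant and $h_1=-c$.

Use the profile (1.2) with $c_\ell=v_\ell-v_{\ell-1}$ and $s_\ell=-\epsilon^{-1}\log(1-t_\ell\epsilon)$. Its values are $v_0,\dots,v_m$. In the stated range of $u$ it is uniformly bounded and satisfies (G2) with $\varphi=0$. Its function $H$ is (1.6), and
$$\mathbb E\prod_\ell e^{u_\ell\mathrm N(r_\ell)}=e^{n(u_1+\dots+u_m)}\mathcal E_n.$$
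Theorem 1 gives the complete expansion, and $R_n=\log\mathcal E_n-C_1n-C_2$. Formula (1.5) becomes $C_2=\int_0^1L_\epsilon\,dx+\frac\alpha2L(1)$. This agrees with [ACM], whose function $\mathcal G_\alpha$ equals $L_\epsilon+\frac{\alpha-1}2L_x$.

**The coefficients $b_\lambda$.** Here $\pi_j=z^j$. Put
$$q_j=\frac{\Gamma(j+1+\alpha)}{j!\,\Gamma(1+\alpha)}.$$
Then
$$e^{f_j(\epsilon)}=1+\alpha q_j\sum_\ell c_\ell\int_0^{t_\ell\epsilon}y^{\alpha-1}(1-y)^jdy=1+\sigma q_j\epsilon^\alpha+O_j(\epsilon^{1+\alpha}).$$
Thus $b_\alpha(j)=\sigma q_j$, and if $\alpha<1$ then $b_{2\alpha}(j)=-\frac12\sigma^2q_j^2$.

If $\alpha$ is an integer, the same formula shows that every $b_\lambda(j)$ is a polynomial in $j$. By (F1) there are then no logarithms. If $\alpha$ is irrational there are none either, since $\Lambda\cap\mathbb Z$ is empty.

**The term $n^{-\alpha}$.** The telescoping identity
$$\sum_{j=0}^{J-1}q_j=\frac{\Gamma(J+1+\alpha)}{\Gamma(J)\Gamma(2+\alpha)}$$
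has a right side that expands in the powers $J^{1+\alpha-i}$, $i\ge0$. By (F2), $Z_\alpha=0$ when $\alpha\notin\mathbb Z$.

**The case $\alpha<1/2$.** By Stirling's formula,
$$q_j^2=\sum_{r=0}^2\beta_r(\alpha)j^{2\alpha-r}+O(j^{2\operatorname{Re}\alpha-3}),$$
locally uniformly for complex $\alpha$, with entire coefficients $\beta_r$. The constant term in the expansion of $\sum_{j<J}q_j^2$ is therefore
$$1+\sum_{j\ge1}\Big(q_j^2-\sum_{r=0}^2\beta_rj^{2\alpha-r}\Big)+\sum_{r=0}^2\beta_r\zeta(r-2\alpha).$$
This expression is meromorphic in $\operatorname{Re}\alpha<1$. For $\operatorname{Re}\alpha<-1/2$ it equals
$$\sum_{j\ge0}q_j^2={}_2F_1(1+\alpha,1+\alpha;1;1)=\frac{\Gamma(-1-2\alpha)}{\Gamma(-\alpha)^2},$$
by Gauss's theorem. Analytic continuation and (F2) give
$$Z_{2\alpha}=-\frac{\sigma^2}2\,\frac{\Gamma(-1-2\alpha)}{\Gamma(-\alpha)^2}.$$
All later terms of (5.4) are $O(n^{-3\alpha}+n^{-1}\log n)$.

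**The case $\alpha=1/2$.** Here
$$q_j^2=\frac4\pi\Big(j+\frac34+\frac1{32j}+O(j^{-2})\Big).$$
By (F1), $d_1=-\sigma^2/(16\pi)$.

**The case $\alpha>1/2$, $\alpha\ne1$.** Now $1\notin\Lambda$. By the preceding facts, $R_n=E_2/n+O(n^{-\min(2\alpha,2)})$. It remains to compute $E_2$.

The last factor in (6.1) is $1+(\alpha-1)\tau^2/24+O(\tau^4)$. Differentiating $x^{-\alpha}H$ twice gives
$$\int_0^\infty g(s/x)\frac{s^{\alpha+1}e^{-s}}{\Gamma(\alpha)}ds=x^2H_{xx}-2\alpha xH_x+\alpha(\alpha+1)H.$$
Substitute $\tau=s/(j+c)$ in the integrals $G_j(\epsilon)$ and $G_j(0)$. For fixed $x=j\epsilon\in(0,1]$ this yields
$$f_j(\epsilon)=L(x+c\epsilon,\epsilon)+\frac{\alpha-1}{24}\,\epsilon^2\,\frac{xH_{xx}-2\alpha H_x}{xH}+O(\epsilon^3).$$
Since $j^{-r}A_r(x)=\epsilon^r\mathcal U_r(x)$, we read off $\mathcal U_0=L$, $\mathcal U_1=cL_x+L_\epsilon$, and
$$\mathcal U_2=\frac{c^2}2L_{xx}+cL_{x\epsilon}+\frac12L_{\epsilon\epsilon}+\frac{\alpha-1}{24}\,\frac{xH_{xx}-2\alpha H_x}{xH}.$$

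By (5.5),
$$E_2=\mathrm{fp}\!\int_0^1\mathcal U_2\,dx-\frac12\mathcal U_1(1)+\frac1{12}L_x(1).$$
Because $1\notin\Lambda$, we have $\mathrm{fp}\!\int_0^1L_{xx}dx=L_x(1)$. Also
$$\frac{xH_{xx}-2\alpha H_x}{xH}=-\frac{(\alpha+1)\sigma}{\Gamma(\alpha)}x^{\alpha-2}+O(x^{2\alpha-2}+x^{\alpha-1}),$$
and the error term is integrable. Since $\frac{c^2}2-\frac c2+\frac1{12}=\frac{3\alpha^2-1}{24}$, we get $E_2=C_3$.

**The case $\alpha=1$.** Here $f_j(\epsilon)=L((j+1)\epsilon,\epsilon)$ exactly. The function $L$ is smooth up to $x=0$, with $L(0,\epsilon)=0$ and $L_x(0,0)=\sigma$. The ordinary Euler–Maclaurin formula gives $R_n=C_3/n+O(n^{-2})$, with
$$C_3=\frac12\int_0^1L_{\epsilon\epsilon}\,dx+\frac12L_\epsilon(1)+\frac{L_x(1)-\sigma}{12}.$$
This is the stated formula at $\alpha=1$. ∎

**Optimality.** For $\alpha\le1/2$, the leading coefficient of $R_n$ is nonzero whenever $\sigma\ne0$. For $\alpha>1/2$, take $m=1$ and let $t=t_1\to0$. Then
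$$C_3=\frac{(\alpha-1)(3\alpha+2)}{24\,\Gamma(\alpha)}\,\sigma+o(t^\alpha),$$
so $C_3\not\equiv0$ if $\alpha\neq1$. For $\alpha=1$, the exact mean $\mathbb E\,\mathrm N(r_1)=\sum_{j=1}^n(1-t/n)^j$ gives
$$\partial_uC_3|_{u=0}=-e^{-t}\Big(\frac{t^2}6+\frac{t^3}8\Big)\ne0.$$

The vanishing of $Z_\alpha$ depends on the weight. For $d\mu=|z|^2(1-|z|^2)^{\alpha-1}dA$ with $\alpha<1$, we have $b_\alpha(j)=\sigma q_{j+1}$, and hence $Z_\alpha=-\sigma$. So the term $n^{-\alpha}$ in Theorem 1 does occur.

## 7. Proof of Corollary 3

**(a)** Let $d$ be the distance to $\partial D$. The function $\tau=-2\log|\Phi|$ vanishes on $\partial D$ and is harmonic outside $D$. On $\partial D$ we therefore have
$$\partial_d\tau=2\omega,\qquad 0=\Delta\tau=\partial_d^2\tau-\kappa\,\partial_d\tau.$$
The Cauchy–Riemann equations give $\partial_d\theta=0$ there. So the level curves of $d$ near the wall are smooth graphs
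$$\tau=2\omega(\theta)d+\kappa(\theta)\omega(\theta)d^2+O(d^3).$$
Setting $d=t_\ell\epsilon/2$ and $s_\ell=\tau/\epsilon$ gives a profile of the form (1.2) with the stated $H$. Theorem 1 applies to it.

Differentiating (1.4) at $u=0$ shows that all joint cumulants are $O(n)$. It also shows that the covariances divided by $n$ tend to $\partial_{u_k}\partial_{u_\ell}C_1|_{u=0}$, which is the stated integral. The normalized cumulants of order at least three tend to zero, so the limit is Gaussian.

**(b)** If $\zeta\notin(-\infty,0]$, a profile with values $1$ and $\zeta$ satisfies (G2) with $\varphi=-\frac12\arg\zeta$. By Theorem 1, all zeros of the polynomial $\mathbb E\,\zeta^{X_n(t)}$ therefore lie in $(-\infty,0]$. It follows that $|\mathbb Ee^{(u+iv)X_n(t)}|$ is nonincreasing in $|v|\in[0,\pi]$.

Now use
$$\mathbb P(X_n(t)=k)=\frac1{2\pi}\int_{-\pi}^\pi\mathbb E\,e^{(u+iv)(X_n(t)-k)}\,dv.$$
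Writing $\mathrm P=\mathrm P(\alpha,xt\omega)$, we have
$$C_1''(u)=\int_0^1\Big\langle\frac{e^u\,\mathrm P(1-\mathrm P)}{H^2}\Big\rangle dx>0.$$
So there are $a,v_0>0$ such that $\operatorname{Re}C_1(u+iv)\le C_1(u)-av^2$ for $|v|\le v_0$. By monotonicity, the range $|v|>v_0$ is exponentially negligible. On $|v|\le v_0$, insert (1.4), substitute $v=y/\sqrt n$, and apply dominated convergence.

**(c)** Here $\alpha=1$ and $g=\mathbf 1\{s>s_1\}$, so $L=-xs_1(\theta,\epsilon)$. Up to a constant, $h+\tau$ is minus the logarithm of the Jacobian of $\Phi$. Outside $D$ this function is bounded and harmonic, so its $k$th Fourier mode is proportional to $e^{|k|\tau/2}$ for $\tau\le0$.

Hence $h_1+1=\frac12\mathcal Nh_0$, and the middle term of (1.5) equals $\frac12\langle L_*\rangle$. Substituting $L=-xt\omega$ and $L_\epsilon=-\frac14xt^2\kappa\omega$ gives the claim. ∎

**An exact check of the non-local term.** Take area measure on the unit disk, and let $0\le a<b$. By translation and scaling, the probability that all points lie in the off-centre disk $|z-a/n|<1-b/n$ is exactly $(1-b/n)^{n(n+1)}$. So $C_2=-b-b^2/2$.

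In our notation $L=-xs_1$, with
$$s_1=2(b-a\cos\theta)+\epsilon(a^2+b^2-2ab\cos\theta)+O(\epsilon^2).$$
The three terms of (1.5) are $-\frac12(a^2+b^2)$, $-b$ and $\frac12a^2$. Their sum is $-b-b^2/2$, as required.
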